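\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[Flat manifolds without symmetries]{Flat Manifolds without Symmetries in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with compact flat manifolds whose group of affine diffeomorphisms is trivial. The smallest known example, due to Waldm\"uller, has dimension $141$, and Lutowski and Szczepa\'nski asked whether there is a smaller one. It is proved that there are examples in dimension $22$ and in every dimension $\geq 24$. They are quotients of products of tori by diagonal actions of solvable groups, and no computer calculation is needed.
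\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{flat manifold} is a closed connected Riemannian manifold with vanishing curvature. It has the form $M=\RR^n/\Gamma$, where $\Gamma\simeq\pi_1(M)$ is a \emph{Bieberbach group}, i.e., a discrete, cocompact and torsion free group of Euclidean motions. The linear parts of the elements of $\Gamma$ form a finite group, the \emph{holonomy group} of $M$. Our general reference is \cite{Ch}.

\begin{definition}
Let $M$ be a flat manifold.

1) $\Aff(M)$ denotes the group of those diffeomorphisms of $M$ which lift to affine maps of $\RR^n$.

2) We say that $M$ \emph{has no symmetries} if $\Aff(M)$ is trivial.
\end{definition}

\begin{rem}\label{background}
1) $M$ has no symmetries if and only if both the center of $\Gamma$ and $\Out(\Gamma)$ are trivial (cf.\ \cite[Chapter V]{Ch}, \cite[Section 1]{Sz2}).

2) By a theorem of Borel (see \cite{CR}), a finite group acting effectively on a closed aspherical manifold whose fundamental group $\Gamma$ has trivial center embeds into $\Out(\Gamma)$. A flat manifold without symmetries therefore has no nontrivial homeomorphism of finite order.

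3) Whether $\Out(\Gamma)$ is finite depends only on the rational holonomy representation \cite{Sz1}. Whether it is trivial also depends on the lattice of translations and on the extension class of $\Gamma$.
\end{rem}

Malfait \cite{Ma} conjectured that flat manifolds without symmetries do not exist. This was disproved by Waldm\"uller with the help of a computer:

\begin{theorem}[\cite{Wa}]
There is a flat manifold of dimension $141$ without symmetries. Its holonomy group is the Mathieu group $M_{11}$.
\end{theorem}

Lutowski \cite{Lu} used this example to realize the symmetric groups as groups of affine diffeomorphisms of flat manifolds. If one allows torsion, then crystallographic groups with trivial center and trivial outer automorphism group exist in each dimension $\geq 2$. This was shown by Lutowski and Szczepa\'nski, who left the torsion free case open:

\begin{question}[{\cite[Introduction]{LS}}]
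Is there a flat manifold without symmetries of dimension less than $141$?
\end{question}

As far as we know, no smaller example has appeared since. We answer the question affirmatively.

\begin{theorem}\label{main}
For $n=22$ and for every $n\geq 24$ there is an $n$-dimensional flat manifold $M_n$ without symmetries. Its holonomy group is solvable, of order
\begin{enumerate}
\item $2^3\cdot 3^{8+k}$ if $n=22+2k$,
\item $2^5\cdot 3^{8+k}$ if $n=25+2k$.
\end{enumerate}
\end{theorem}

The theorem has a topological and a complex analytic consequence:

\begin{corollary}\label{cor}
Let $n=22$ or $n\geq 24$.

1) No nontrivial finite group acts effectively on $M_n$. In particular, every Riemannian metric on $M_n$ has trivial isometry group.

2) There is an \'etale quotient of an abelian variety of complex dimension $n$ whose only holomorphic automorphism is the identity.
\end{corollary}

\begin{rem}
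1) We do not determine the least dimension of a flat manifold without symmetries, and we do not know if there is one in dimension $23$.

2) The manifolds $M_n$ are quotients of products of tori by diagonal actions. Such an action is free as soon as each nontrivial element has no fixed point on some factor, and the affine maps of the quotient are controlled by Schur's lemma. Both devices are used by Bauer and Gleissner \cite{BG} for products of elliptic curves. Here Schur's lemma leaves a sign on each irreducible summand of the holonomy representation, and a change of signs may be compensated by an outer automorphism of the holonomy group. The main work is to exclude this. We fix one sign by means of a chiral space group, and we link all the other signs to this one.
\end{rem}

The paper consists of four further sections. Section \ref{general} describes the affine maps of a free quotient of a torus. In Section \ref{blocks} we construct three actions, on tori of dimensions $3$, $5$ and $12$. In Section \ref{even} we combine them with actions on the Fermat elliptic curve and prove Theorem \ref{main} for even $n$. The final section contains the odd dimensional case and the proof of Corollary \ref{cor}.

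\section{Affine group actions on tori}\label{general}

Let $T=\RR^n/L$ be a torus and let $G$ be a finite group acting on $T$ by affine automorphisms. We write $t_w$ for the translation by $w\in T$ and $\ell(g)$ for the linear part of $g\in G$. We call $\ell$ the \emph{linear representation} of the action, and we set
\[
T^{\ell}:=\{w\in T \mid \ell(g)w=w \text{ for all } g\in G\}.
\]

\begin{proposition}\label{criterion}
Assume that the action is free and that $\ell$ is faithful. Then $M=T/G$ is a flat manifold with holonomy group $G$. If every affine automorphism of $T$ which normalizes $G$ belongs to $G$, then $M$ has no symmetries.
\end{proposition}

\begin{proof}
An $\ell(G)$-invariant scalar product induces a flat metric on $M=\RR^n/\Gamma$, where $\Gamma$ is the group of all lifts of elements of $G$. Since $\ell$ is faithful, the translations in $\Gamma$ are those of $L$, and the holonomy group is $G$. An element of $\Aff(M)$ lifts to an affine automorphism of $\RR^n$ normalizing $\Gamma$. The lift conjugates translations to translations, so it normalizes $L$. Hence it induces an affine automorphism of $T$ normalizing $G$.
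\end{proof}

We shall use the following observations repeatedly.

\begin{rem}\label{obs}
Let $G$ act faithfully on $T$ and let $F$ be an affine automorphism of $T$ which normalizes $G$. Denote its linear part by $A$ and put $\varphi(g):=FgF^{-1}$.

1) We have $A\ell(g)A^{-1}=\ell(\varphi(g))$. Therefore $A$ permutes the irreducible subrepresentations of $\ell$.

2) Suppose that $A$ preserves an absolutely irreducible subrepresentation on which $\ell\circ\varphi=\ell$. Then $A$ acts on it as a real scalar. This scalar is $\pm1$ if the subspace is spanned by vectors of $L$, as it will be in all our applications.

3) If $g$ acts as $t_w$, then $\varphi(g)$ acts as $t_{Aw}$. If $G$ acts diagonally on a product of tori and $F$ is a product map, the same holds on each factor.

4) A translation $t_w$ commutes with $G$ if and only if $w\in T^\ell$.
\end{rem}

\section{Three actions on tori of small dimension}\label{blocks}

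Put $\omega:=e^{2\pi i/3}$ and $\theta:=\omega-\omega^2=\sqrt{-3}$. Then $\overline\theta=-\theta$, and $(\omega-1)/\theta$ is a unit of $\ZZ[\omega]$.

Let $S\simeq\mathfrak S_4$ be the group of signed $3\times3$ permutation matrices with an even number of minus signs, and let $\varepsilon:=\det\colon S\to\{\pm1\}$. The diagonal matrices form the Klein subgroup $V\trianglelefteq S$. The group $S$ is generated by
\[
v(p)=(p_1,-p_2,-p_3),\quad a(p)=(p_3,p_1,p_2),\quad \tau(p)=(p_1,p_3,p_2),
\]
with the defining relations
\begin{equation}\label{relations}
v^2=a^3=(va)^3=1,\qquad \tau^2=(a\tau)^2=1,\qquad v\tau=\tau v.
\end{equation}
Indeed, the first three relations define $\mathfrak A_4$, and the others imply that $\langle v,a\rangle$ has index at most two.

\begin{rem}\label{tworeps}
The representations $s\mapsto s$ and $s\mapsto\varepsilon(s)s$ are absolutely irreducible, both over $\RR$ and over $\FF_3$: the group $V$ acts on the coordinate axes by three distinct characters, and $a$ permutes the axes transitively. The two representations have different determinants, so they are not isomorphic.
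\end{rem}

\subsection{A torus of dimension three}
We write $\mathbf 1:=(1,1,1)$ and define
\[
L_1:=\ZZ^3+\ZZ\cdot\tfrac12\mathbf 1,\qquad T_1:=\RR^3/L_1.
\]
Our first action comes from the classical space group $I\overline{4}3d$.

\begin{proposition}\label{T1}
The maps
\[
\hat v(p)=v(p)+(\tfrac12,\tfrac12,0),\qquad \hat a(p)=a(p),\qquad \hat\tau(p)=\tau(p)+\tfrac14\mathbf 1
\]
define an action of $S$ on $T_1$ such that:
\begin{enumerate}
\item $\tau$ has no fixed point,
\item the origin is the only point of $T_1$ fixed by $\ell(V)$ and $\ell(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lattice $L_1$ is $S$-invariant. On $\RR^3$ we have $\hat a^3=(\hat v\hat a)^3=\id$. The map $\hat v^2$ is the translation by $(1,0,0)$, while $\hat\tau^2$ and $(\hat a\hat\tau)^2$ are both the translation by $\frac12\mathbf 1$. Finally $\hat\tau\hat v(p)-\hat v\hat\tau(p)=(0,0,1)$. Thus the relations \eqref{relations} hold on $T_1$.

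(1) The first coordinate of $\hat\tau(p)-p$ is $\frac14$, so this vector is not in $L_1$.

(2) Let $p$ represent such a point. From $p-v(p)=(0,2p_2,2p_3)\in L_1$, and the same condition for the conjugates of $v$, we get $p\in\frac12\ZZ^3$. The cyclic permutation $a$ fixes no nonzero element of $\frac12\ZZ^3/L_1\simeq\FF_2^3/\langle\mathbf 1\rangle$. Hence $p\in L_1$.
\end{proof}

\subsection{A torus of dimension five}
The second action is built from the chiral space group $P4_132$. Its linear representation fixes the point $\frac12\mathbf 1$ of $\RR^3/\ZZ^3$. To remove this fixed point we glue $\ZZ^3$ to a hexagonal lattice:
\begin{align*}
L_2&:=\{(m,u)\in\ZZ^3\times\ZZ[\omega] \mid m_1+m_2\omega+m_3\omega^2\equiv u \bmod 2\ZZ[\omega]\},\\
T_2&:=(\RR^3\times\CC)/L_2.
\end{align*}
The projections of $L_2$ to $\RR^3$ and $\CC$ are $\ZZ^3$ and $\ZZ[\omega]$. Its intersections with these two subspaces are $2L_1$ and $2\ZZ[\omega]$.

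\begin{proposition}\label{T2}
The maps
\begin{align*}
\hat v(p,u)&=\big(v(p)+(\tfrac12,\tfrac12,0),\ u+\tfrac12\big),\\
\hat a(p,u)&=\big(a(p),\ \omega u\big),\\
\hat\tau(p,u)&=\big(-\tau(p)-\tfrac14\mathbf 1,\ \overline u\big)
\end{align*}
define an action of $S$ on $T_2$ such that:
\begin{enumerate}
\item $v$ has no fixed point,
\item $T_2^\ell=0$,
\item the point $q:=(0,2/\theta)$ has order three, and $\ell(s)q=\varepsilon(s)q$ for $s\in S$,
\item the linear part of an affine automorphism of $T_2$ commuting with $S$ is the identity on $\RR^3$ and $\pm\id$ on $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices $v$, $a$ and $-\tau$ act on $m_1+m_2\omega+m_3\omega^2$ modulo $2$ as the identity, as multiplication by $\omega$ and as complex conjugation, respectively. Hence the linear parts preserve $L_2$. On $\RR^3\times\CC$ we have
\[
\hat a^3=(\hat v\hat a)^3=\hat\tau^2=(\hat a\hat\tau)^2=\id,
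\]
and $\hat v^2$ is the translation by $((1,0,0),1)\in L_2$. Moreover,
\begin{align*}
\hat v\hat\tau(p,u)&=\big((-p_1+\tfrac14,\ p_3+\tfrac34,\ p_2+\tfrac14),\ \overline u+\tfrac12\big),\\
\hat\tau\hat v(p,u)&=\big((-p_1-\tfrac34,\ p_3-\tfrac14,\ p_2-\tfrac34),\ \overline u+\tfrac12\big)
\end{align*}
differ by $(\mathbf 1,0)\in L_2$. This verifies \eqref{relations}.

(1) The map $\hat v$ shifts $p_1$ by $\frac12\notin\ZZ$.

(2) The fixed points of $\omega$ on $\CC/\ZZ[\omega]$ are $0$ and $\pm1/\theta$, and conjugation interchanges the last two. Hence a point of $T_2^\ell$ lies in the kernel $\RR^3/2L_1$ of the projection $T_2\to\CC/\ZZ[\omega]$. It vanishes by Proposition \ref{T1} (2).

(3) We have $2/\theta\notin2\ZZ[\omega]$, whereas $6/\theta$ and $2(\omega-1)/\theta$ lie in $2\ZZ[\omega]$. Furthermore $\overline\theta=-\theta$.

(4) The representations on $\RR^3$ and $\CC$ are absolutely irreducible and not isomorphic, so the linear part is $\pm\id$ on each of them. Suppose that it is $-\id$ on $\RR^3$. Then we obtain a map $F(p)=-p+c$ of $\RR^3/\ZZ^3$ which commutes with the induced action of $S$. As $F$ commutes with $\hat a$, we may write $c=\gamma\mathbf 1$. The third coordinate of $F\hat v(0)=\hat vF(0)$ gives $2\gamma\in\ZZ$. On the other hand, $F\hat\tau(0)=\hat\tau F(0)$ reads
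\[
\gamma+\tfrac14\equiv-\gamma-\tfrac14 \mod \ZZ,
\]
so that $2\gamma\in\frac12+\ZZ$. This is impossible.
\end{proof}

\subsection{A torus of dimension twelve}
We consider the Fermat elliptic curve in the form
\[
E:=\CC/\theta\ZZ[\omega].
\]
The fixed points of $\omega$ on $E$ are the classes of $0$ and $\pm1$, and we identify this subgroup with $\FF_3$. Complex conjugation fixes it pointwise.

The third action is an action of the group
\[
H:=(\FF_3^3\times\FF_3^3)\rtimes S,\qquad s\cdot(x,x'):=(sx,\varepsilon(s)sx').
\]
Let $\Phi:=\{\pm e_i\pm e_j\mid i\neq j\}\subset\ZZ^3$. The group $S$ permutes these twelve vectors transitively. The $V$-orbits are the three sets $\Phi_i:=\{r\in\Phi\mid r_i=0\}$. For $r\in\Phi$ we put
\[
\nu(r):=(r_2r_3,\,r_3r_1,\,r_1r_2),\qquad r^*:=r\times\nu(r),
\]
and we define a linear form on $\FF_3^3\times\FF_3^3$ by
\[
\chi_r(x,x'):=r\cdot x+r^*\cdot x'.
\]
One checks on the generators of $S$ that $\nu(sr)=s\nu(r)$. Consequently
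\begin{equation}\label{equiv}
(sr)^*=\varepsilon(s)\,sr^*,\qquad \chi_{sr}\big(s\cdot(x,x')\big)=\chi_r(x,x').
\end{equation}
We also have $\nu(-r)=\nu(r)$, $(-r)^*=-r^*$ and $\chi_{-r}=-\chi_r$. For the two vectors $r_{\pm}:=(1,\pm1,0)$ we find
\begin{equation}\label{explicit}
\nu(r_\pm)=\pm e_3,\qquad \chi_{r_\pm}(x,x')=(x_1+x_1')\pm(x_2-x_2').
\end{equation}

By these formulas, $H$ acts on the torus
\[
P:=\{y\in E^{\Phi}\mid y_{-r}=\overline{y_r}\text{ for all } r\in\Phi\}\simeq E^6
\]
through
\[
(sy)_r:=\varepsilon(s)\,y_{s^{-1}r},\qquad \big((x,x')y\big)_r:=\omega^{\chi_r(x,x')}y_r+\nu(r)\cdot x'.
\]
Let $y^{(i)}\in P$ be the point with coordinates $1$ on $\Phi_i$ and $0$ elsewhere. These three points are fixed by each $\ell(x,x')$, and $s\in S$ permutes them up to the common factor $\varepsilon(s)$. Therefore the action descends to
\[
T_3:=P/C,\qquad C:=\Big\{\sum_i c_iy^{(i)} \ \Big|\ c_i\in\FF_3,\ c_1+c_2+c_3=0\Big\}.
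\]
We denote by $\eta\in T_3$ the common class of the points $y^{(i)}$. The maps
\[
\Sigma(y):=y_{(1,1,0)}+y_{(0,1,1)}+y_{(1,0,1)},\qquad \Delta(y):=y_{r_+}-y_{r_-}
\]
vanish on $C$, so they are homomorphisms $T_3\to E$.

\begin{proposition}\label{T3}
The action of $H$ on $T_3$ has the following properties:
\begin{enumerate}
\item $\ell$ is absolutely irreducible. Its restriction to $\FF_3^3\times\FF_3^3$ is faithful, with complex weights $\omega^{\chi_r}$, $r\in\Phi$.
\item $\Sigma(ay)=\Sigma(y)$ and $\Sigma(\eta)=1$. The point $\eta$ has order three, it is fixed by each $\ell(x,x')$, and $\ell(s)\eta=\varepsilon(s)\eta$ for $s\in S$.
\item $T_3^\ell=0$.
\item An affine automorphism of $T_3$ commuting with $H$ has trivial linear part.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The complexification of $\ell$ is $\CC^\Phi$. The coordinate lines carry the twelve distinct weights $\omega^{\chi_r}$ and are permuted transitively by $S$, which proves irreducibility. If all $\chi_r$ vanish at $(x,x')$, then \eqref{explicit} and its cyclic permutations give $x_i+x_i'=x_i-x_i'=0$ for all $i$. Hence $x=x'=0$.

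(2) The three vectors occurring in $\Sigma$ are permuted by $a$, and each $\Phi_i$ contains exactly one of them. The remaining claims follow from the action on the points $y^{(i)}$.

(3) Let $y\in P$ represent a point of $T_3^\ell$. Given $r\in\Phi_i$, choose $r'\in\Phi_i$ orthogonal to $r$, and let $g:=(r\bmod 3,\,0)$. Then $\chi_r(g)=2$ and $\chi_{r'}(g)=0$. The point $\ell(g)y-y$ lies in $C$, so its coordinates at $r$ and $r'$ agree. This means that $(\omega^2-1)y_r=0$, i.e., $y_r\in\FF_3$.

It follows that $y=4y$ has the same class in $T_3$ as $\sum_{s\in V}sy$. This sum is a $V$-invariant element of $\FF_3^\Phi$, hence a linear combination of the $y^{(i)}$. So the class of $y$ is a multiple of $\eta$. It vanishes because $\ell(\tau)\eta=-\eta$.

(4) By (1), such an automorphism has the form $F(y)=\delta y+c$ with $\delta=\pm1$. For $g:=(0,e_3)$, formula \eqref{explicit} shows that $\Delta(gy)=\Delta(y)+2$. Applying $\Delta$ to $Fg(0)=gF(0)$ we get $2\delta=2$ in $\FF_3$. Thus $\delta=1$.
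\end{proof}

\section{Diagonal actions in even dimension}\label{even}

We fix an integer $k\geq0$. Let $B:=\FF_3^{k+1}$ with coordinate functions $b_0,\dots,b_k$, and set $b_{k+1}:=0$. We define
\[
N:=\FF_3^3\times\FF_3^3\times B,\qquad G:=N\rtimes S,
\]
where $s\cdot(x,x',b):=(sx,\varepsilon(s)sx',\varepsilon(s)b)$. This is a solvable group of order $2^3\cdot3^{8+k}$, and $G=B\rtimes H$. We let it act diagonally on the torus
\[
T:=T_1\times T_2\times T_3\times E_0\times\dots\times E_k,\qquad E_j:=E,
\]
of dimension $22+2k$. The subgroup $S$ acts on $T_1$, $T_2$ and $T_3$ as in Section \ref{blocks}. On each $E_j$ it acts through $S/V$, by
\[
a(z)=z+1,\qquad \tau(z)=-\overline z.
\]
The action of $(x,x',b)\in N$ is given in the following table:

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
factor & action of $(x,x',b)$\\
\hline\hline
$T_1$ & translation by $x/3$\\
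$T_2$ & translation by $(2x'/3,0)+(b_0+b_1)q$\\
$T_3$ & $y\mapsto (x,x')y+b_0\eta$\\
$E_0$ & $z\mapsto\omega^{b_0}z$\\
$E_j$, $1\leq j\leq k$ & $z\mapsto\omega^{b_j}z+b_{j+1}$\\
\hline
\end{tabular}
\end{center}

Each line defines an action of $N$ which is compatible with conjugation by $S$. For $T_2$ and $T_3$ this uses Propositions \ref{T2} (3) and \ref{T3} (2). On $E_j$ the displayed maps commute with $a$ and are inverted by $\tau$.

\begin{lemma}\label{linear}
The linear representation of $G$ on $T$ is faithful, and $T^\ell=0$. It is the direct sum of the following pairwise non-isomorphic, absolutely irreducible representations:
\begin{itemize}
\item $W$, the tangent space of $T_1$,
\item $W'=\RR^3$ and $U=\CC$, the two summands of the tangent space of $T_2$,
\item $Y$, the tangent space of $T_3$,
\item $U_0,\dots,U_k$, the tangent spaces of $E_0,\dots,E_k$.
\end{itemize}
\end{lemma}

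\begin{proof}
The kernel of $W$ is $N$, the kernel of $W\oplus Y$ is $B$, and $B$ acts faithfully on $\bigoplus U_j$. Thus $\ell$ is faithful. On the planes $U,U_0,\dots,U_k$ the group $G$ acts as a dihedral group of order six, with pairwise different kernels. For $W$, $W'$ and $Y$ see Remark \ref{tworeps} and Proposition \ref{T3} (1). Finally $T_i^\ell=0$ by Section \ref{blocks}, and $E_j^\ell=0$ because $\tau$ acts as $-1$ on the fixed points of $\omega$.
\end{proof}

\begin{proposition}\label{free}
The action of $G$ on $T$ is free.
\end{proposition}

\begin{proof}
It suffices to find, for each element $g$ of prime order, a factor on which $g$ has no fixed point.

\underline{$g$ has order two}: since $S$ contains a Sylow $2$-subgroup of $G$, the element $g$ is conjugate to $\tau$ or to $v$. These have no fixed point on $T_1$ and on $T_2$, respectively.

\underline{$g=(x,x',b)\in N$}: if $x\neq0$, then $g$ is a nontrivial translation of $T_1$. If $x'\neq0$, it is a nontrivial translation of $T_2$. Otherwise let $j$ be minimal with $b_j\neq0$. Then $g$ is a nontrivial translation of $T_3$ if $j=0$, of $T_2$ if $j=1$, and of $E_{j-1}$ if $j\geq2$.

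\underline{$g\notin N$ has order three}: up to conjugation $g=(x,x',b)\,a$. The equation $g^3=1$ says that $x$ and $x'$ have coordinate sum zero, so both lie in the image of $a-1$. After conjugation by an element of $N$ we may therefore assume that $x=x'=0$. If $b_0=0$, then $g$ acts on $E_0$ as $z\mapsto z+1$. If $b_0\neq0$, then
\[
\Sigma(gy)=\Sigma(ay+b_0\eta)=\Sigma(y)+b_0\neq\Sigma(y)
\]
for all $y\in T_3$, and $g$ has no fixed point on $T_3$.
\end{proof}

Together with Proposition \ref{criterion}, the next result proves Theorem \ref{main} (1) for the manifolds $M_{22+2k}:=T/G$.

\begin{theorem}\label{selfnorm}
Every affine automorphism $F$ of $T$ which normalizes $G$ belongs to $G$.
\end{theorem}

\begin{proof}
Let $A$ and $\varphi$ be as in Remark \ref{obs}. We are free to compose $F$ with elements of $G$.

The subgroup $N$ is the largest normal $3$-subgroup of $G$, so $\varphi(N)=N$. The map $A$ permutes the summands of Lemma \ref{linear}. Now $Y$ is the only one of dimension twelve, $W$ and $W'$ are distinguished by their determinants, and $U$ is the only plane on which $N$ acts trivially. Hence $A$ preserves $W$, $W'$, $U$ and $Y$, and it permutes the $U_j$. In particular, $F$ is a product of affine automorphisms of $T_1$, $T_2$, $T_3$ and $E_0\times\dots\times E_k$.

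\smallskip
\underline{Step 1}: \emph{we may assume that $\varphi$ is the identity on $S$.}

All automorphisms of $G/N\simeq\mathfrak S_4$ are inner, so we can assume that $\varphi$ induces the identity on $G/N$. Then $V$ and $\varphi(V)$ are Sylow $2$-subgroups of $NV$. Composing $F$ with an element of $N$ we achieve $\varphi(V)=V$, and then $\varphi|_V=\id$. The normalizer of $V$ in $G$ is $BS$. Consequently
\[
\varphi(a)=\beta a\quad\text{and}\quad\varphi(\tau)=\beta'\tau\qquad\text{with }\beta,\beta'\in B.
\]
Since $\ell(a)$ is trivial on the $A$-invariant subspace $\bigoplus U_j$, so is $\ell(\varphi(a))$. This forces $\beta=0$. Conjugation by $\beta'$ fixes $V$ and $a$, and it maps $\beta'\tau$ to $\tau$, because $\tau$ inverts $B$ and $3\beta'=0$. We compose $F$ with $\beta'$.

\smallskip
\underline{Step 2}: \emph{$\varphi$ is the identity on $H$, and $A$ is the identity on $W$ and $W'$.}

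By Step 1, $\varphi|_N$ is an automorphism of $S$-modules. Remark \ref{tworeps} shows that $\varphi(B)=B$ and
\[
\varphi(x,x',0)=(\sigma x,\sigma'x',0)\qquad\text{with }\sigma,\sigma'\in\{\pm1\}.
\]
According to Proposition \ref{T2} (4), $A$ is the identity on $W'$. The element $(0,x',0)$ acts on $T_2$ as the translation by $(2x'/3,0)$, so Remark \ref{obs} 3) yields $\sigma'=1$.

Since $A$ preserves $Y$, the set $\{\chi_r\mid r\in\Phi\}$ is stable under composition with $\varphi$. We have
\[
\chi_r(\sigma x,x')=\sigma r\cdot x+r^*\cdot x'.
\]
The vectors of $\Phi$ are distinct modulo $3$, so this form can only be $\chi_{\sigma r}=\sigma\chi_r$. As $r^*$ is nonzero modulo $3$, we conclude that $\sigma=1$.

Finally $A=\pm\id$ on $W$ by Remark \ref{obs} 2). The sign is positive, because $F$ commutes with the translations of $T_1$ by the points $x/3$.

\smallskip
\underline{Step 3}: \emph{$\varphi=\id$ and $A=\id$.}

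By Step 2 and Proposition \ref{T3} (4), $A$ is the identity on $Y$. An element $b\in B$ acts on $T_3$ as the translation by $b_0\eta$. Hence
\[
b_0\circ\varphi=b_0\quad\text{on } B.
\]
The complex weights of $B$ on $U_j$ are $\omega^{\pm b_j}$. Thus composition with $\varphi$ permutes the forms $b_0,\dots,b_k$ up to sign, and $A$ preserves $U_j$ whenever $b_j\circ\varphi=b_j$. In that case $A=\pm\id$ on $U_j$, by Remark \ref{obs} 2). The sign is positive, since $F$ commutes with the translation $a$ of $E_j$, which has order three. So we have
\begin{equation}\label{implication}
b_j\circ\varphi=b_j\quad\Longrightarrow\quad A|_{U_j}=\id.
\end{equation}

Write $A|_U=\delta\cdot\id$ with $\delta=\pm1$. The action of $B$ on $T_2$ gives
\[
(b_0+b_1)\circ\varphi=\delta\,(b_0+b_1).
\]
The form $b_1\circ\varphi$ does not involve $b_0$. Therefore $\delta=1$ and $b_1\circ\varphi=b_1$.

Suppose now that $b_j\circ\varphi=b_j$ for some $1\leq j<k$. The elements of $\ker b_j\subset B$ act on $E_j$ as the translations by $b_{j+1}$. By \eqref{implication}, the forms $b_{j+1}\circ\varphi$ and $b_{j+1}$ agree on $\ker b_j$. Since $b_{j+1}\circ\varphi$ is a coordinate up to sign, it equals $b_{j+1}$. By induction $\varphi$ is the identity on $B$, and \eqref{implication} shows that $A$ is the identity on all $U_j$.

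\smallskip
We have shown that $F$ is a translation commuting with $G$. As $T^\ell=0$, it is the identity.
\end{proof}

\section{Odd dimensions and complex quotients}\label{odd}

\subsection{The manifolds of odd dimension}
We keep the notation of Section \ref{even} and replace the factor $E_0$ by a second copy $T_2'$ of $T_2$. This gives the torus
\[
\widetilde T:=T_1\times T_2\times T_3\times T_2'\times E_1\times\dots\times E_k
\]
of dimension $25+2k$. Let $\hat v$, $\hat a$ and $\hat\tau$ be the maps of Proposition \ref{T2}, now considered on $T_2'$. By part (3) of that proposition, $t_q$ commutes with $\hat v$ and $\hat a$ and is inverted by $\hat\tau$. Hence we get an action of $G$ on $T_2'$ by setting
\[
(x,x',b)\mapsto\hat a^{\,b_0},\qquad v\mapsto\id,\qquad a\mapsto t_q,\qquad\tau\mapsto\hat\tau.
\]
It normalizes the Klein group $V':=\langle\hat v,\hat a\hat v\hat a^{-1}\rangle$. We let $V'$ act trivially on the other factors and obtain a diagonal action on $\widetilde T$ of the solvable group
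\[
\widetilde G:=V'\rtimes G,\qquad |\widetilde G|=2^5\cdot3^{8+k}.
\]

\begin{rem}\label{projection}
1) The homomorphism
\[
T_2'\to E_0,\qquad (p,u)\mapsto2\theta u,
\]
is $V'$-invariant. It transforms $\hat a$ into multiplication by $\omega$, the map $\hat\tau$ into $z\mapsto-\overline z$, and $t_q$ into the translation by $4=1\in\FF_3$. So it induces a surjection $\Pi\colon\widetilde T\to T$ which is equivariant with respect to $\widetilde G\to G$.

2) The identity component of $\ker\Pi$ is the subtorus $R:=\RR^3/2L_1$ of $T_2'$. The group of components is $\frac12\ZZ[\omega]/\ZZ[\omega]$, and $V'$ acts on $\widetilde T/R$ as the group of translations by these four points. Thus $T=(\widetilde T/R)/V'$, and $\widetilde G$ acts faithfully on $\widetilde T/R$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We verify the hypotheses of Proposition \ref{criterion} for $M_{25+2k}:=\widetilde T/\widetilde G$.

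An element of $\widetilde G\setminus V'$ has no fixed point and has nontrivial linear part, because this holds for its image in $G$. The same is true for the nontrivial elements of $V'$, which are conjugate to $\hat v$.

Let $F$ be an affine automorphism of $\widetilde T$ normalizing $\widetilde G$, with linear part $A$. A normal $2$-subgroup of $G$ centralizes $N$, so it is trivial, since $G/N$ acts faithfully on $N$. Hence $V'$ is the largest normal $2$-subgroup of $\widetilde G$, and $F$ normalizes it. Write the tangent space of $\widetilde T$ as $Z\oplus Z'$, where $Z$ is the subspace fixed by $\ell(V')$ and $Z'$ is the tangent space of $R$. As $Z'$ is the sum of the nontrivial weight spaces of $V'$, both summands are preserved by $A$.

By Remark \ref{projection}, $F$ induces an affine automorphism of $T$ normalizing $G$. In view of Theorem \ref{selfnorm} we may assume that this is the identity. Then the continuous map $z\mapsto F(z)-z$ takes its values in a single component of $\ker\Pi$. After composing $F$ with an element of $V'$, this component is $R$, so $F$ induces the identity on $\widetilde T/R$. It follows that $A|_Z=\id$. It also follows that $F$ commutes with $\widetilde G$, because $\widetilde G$ acts faithfully on $\widetilde T/R$.

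In particular $F$ is a product map, and its component on $T_2'$ commutes with $\hat v$, $\hat a$ and $\hat\tau$. Proposition \ref{T2} (4) gives $A|_{Z'}=\id$. Therefore $F$ is the translation by a point of $\widetilde T^\ell$. This group is zero by Lemma \ref{linear} and Proposition \ref{T2} (2).
\end{proof}

\subsection{Periodic maps and holomorphic automorphisms}
It remains to derive the two consequences stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor}]
1) The first claim follows from Remark \ref{background}. The isometry group of any metric on $M_n$ is then a compact Lie group without nontrivial elements of finite order, so it is trivial.

2) Write $M_n=T/G$ with $T=\RR^n/L$, where for odd $n$ we drop the tildes. Choose an elliptic curve $\CC/(\ZZ+\lambda\ZZ)$ without complex multiplication and consider the abelian variety
\[
X:=\CC^n/(L+\lambda L).
\]
We identify $X$ with $T\times T$ through $(u,w)\mapsto u+\lambda w$. The formula
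\[
g(u,w):=(gu,\ell(g)w)
\]
defines a free holomorphic action of $G$ on $X$ with faithful linear representation.

By Bieberbach's first theorem \cite[Chapter I]{Ch}, $L+\lambda L$ is the unique maximal normal abelian subgroup of $\pi_1(X/G)$. Hence an automorphism of $X/G$ lifts to an automorphism $F$ of $X$ which normalizes $G$. The map $F$ is affine, with linear part in $\End(X)=\End(L)$. Thus $F=F_1\times F_2$, where $F_1$ and $F_2$ are affine automorphisms of $T$ with the same linear part. Since $F_1$ normalizes $G$, it belongs to $G$, and we may assume that $F_1=\id$. Then $F$ commutes with $G$, and $F_2$ is the translation by a point of $T^\ell=0$.
\end{proof}

\end{document}
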